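\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\MUR}{MU_{\mathbb R}}
\newcommand{\XiO}{\Xi O}
\newcommand{\mZ}{{\protect\underline{\Z}}}
\newcommand{\mB}{{\protect\underline{B}}}
\newcommand{\mE}{{\protect\underline{E}}}
\newcommand{\mpi}{{\protect\underline{\pi}}}
\newcommand{\HZ}{H\mZ}
\newcommand{\Ind}{\big\uparrow}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ext}{Ext}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{maintheorem}{Main Theorem}
\numberwithin{equation}{section}

\begin{document}

\title[On $\pi_{3}$ of norms of Real bordism]{On the exponent of \texorpdfstring{$\pi_{3}$}{pi3} for the norms of Real bordism}
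\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hill's theorem that $4$ annihilates the third homotopy group of the fixed points of the norm of Real bordism to any cyclic $2$-group. We exhibit generators for this group and observe that each is killed by $4$ for reasons of connectivity. No slice differential has to be computed and no extension problem has to be solved. The same generators then determine the whole homotopy Mackey functor.
\end{abstract}

\maketitle

\section{Introduction}

The third stable stem is cyclic of order $24$, and its element of order $2$ is $\eta^{3}=12\nu$ \cite{Toda}. This element vanishes in $KO$, a fact closely tied to Rohlin's theorem on the signatures of spin $4$-manifolds. Since $KO$ is the fixed point spectrum of Atiyah's Real $K$-theory \cite{Atiyah}, it is natural to ask whether $\eta^{3}$ can be seen by the analogous theories for larger groups.

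The basic examples are the norms of the Real bordism spectrum $\MUR$, which Hill, Hopkins and Ravenel used in their work on the Kervaire invariant \cite{HHR}. For $n\geq 1$, write
\[
\Xi_{n}=N_{C_{2}}^{C_{2^{n}}}\MUR,\qquad \XiO_{n}=\Xi_{n}^{C_{2^{n}}}.
\]
Hill proved in \cite{Hill} that none of these sees $\eta^{3}$.

\begin{theorem}[Hill]\label{thm:Eta}
The unit $S^{0}\to\XiO_{n}$ sends $\eta^{3}$ to zero for every $n\geq 1$.
\end{theorem}

The same then holds in every ring spectrum under $\XiO_{n}$, including the homotopy fixed points of Lubin--Tate spectra for cyclic $2$-subgroups of the stabilizer group \cite{Hill, HahnShi}. As $\eta^{3}$ is divisible by $4$, Theorem~\ref{thm:Eta} follows from the main result of \cite{Hill}, which we reprove here.

\begin{maintheorem}[Hill]
For every $n\geq 1$, we have $4\cdot\pi_{3}\XiO_{n}=0$.
\end{maintheorem}

Hill's proof, the only earlier one we know, runs the slice spectral sequence through the $4$-stem. It uses the slice differentials of \cite{HHR}, a further differential on an orientation class $u_{\lambda'}$, and an exotic restriction. It then determines the $E_{\infty}$ page in the $3$-stem as a Mackey functor and rules out the remaining extensions by computing $\Ext$ groups of Mackey functors. For $C_{4}$, closely related computations appear in \cite{HHRC4}.

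Our point is that a bound on the exponent of an abelian group requires only generators, so that the relations, and with them the $4$-stem, can be ignored. The slices of $\Xi_{n}$ are built from spheres $S^{m\rho_{H}}$, where $\rho_{H}$ is the regular representation of a non-trivial subgroup $H$, and these spheres map to $\Xi_{n}$. We prove two things about them when $m\geq 1$:
\begin{enumerate}
\item the group $\pi_{3}^{H}(\Xi_{n}\wedge S^{m\rho_{H}})$ is killed by $4$, because its elements restrict to zero on a subgroup of index at most $4$;
\item this group surjects onto $\pi_{3}^{H}(\HZ\wedge S^{m\rho_{H}})$.
\end{enumerate}
By (2), the groups in (1) generate $\pi_{3}\XiO_{n}$, and the theorem follows.

Two ingredients go back to \cite{Hill}. One is the use of the formula $\tr\circ\res=\text{index}$ to bound orders. The other is the case $m=1$ of (2), which is a form of Hill's theorem that $a_{\sigma}u_{\lambda'}$ is a permanent cycle \cite[Theorem~5.3]{Hill}. He deduces this from the differential on $u_{\lambda'}$; we prove it directly by showing that one transfer map is zero. As in \cite{Hill}, the filtration of $\Xi_{n}$ is quoted from \cite{HHR}. No result of \cite{Hill} is assumed.

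The proof is complete at the end of Section~\ref{sec:Proof}. Hill also states his theorem in a second form, as a description of the Mackey functor $\mpi_{3}\Xi_{n}$. Section~\ref{sec:Mackey} recovers that form from our generators by a count, again without $\Ext$ groups. In particular, the bound $4$ is attained for all $n\geq 2$.

\section{Mackey Functors and Representation Spheres}

\subsection{Notation}
Fix $n$, and put $G=C_{2^{n}}$ and $\Xi=\Xi_{n}$, so that $\pi_{3}\XiO_{n}=\pi_{3}^{G}\Xi$. The subgroups of index $2$ and $4$ in a subgroup $H$, when they exist, are denoted $H'$ and $H''$. An $H$-spectrum $X$ is \emph{$c$-connective} if $\pi_{j}^{K}X=0$ for all $j<c$ and all $K\subset H$. Connectivities add under smash products, and $S^{V}$ is $(\dim V^{H})$-connective. We use the Wirthm\"uller isomorphism $\pi_{\ast}^{G}(G_{+}\wedge_{H}X)\cong\pi_{\ast}^{H}X$ freely.

If $X$ is a module over a ring spectrum whose $\mpi_{0}$ is the constant Mackey functor $\mZ$, then Frobenius reciprocity gives
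\begin{equation}\label{eq:Index}
\tr_{K}^{H}\res_{K}^{H}x=[H:K]\,x\qquad\text{for } x\in\pi_{\ast}^{H}X.
\end{equation}

\subsection{Cells}\label{sec:Cells}
Let $H$ be non-trivial, with regular representation $\rho=\rho_{H}=1\oplus\bar\rho$. Let $\sigma$ be the sign representation, with kernel $H'$. If $|H|\geq 4$, let $\lambda$ be rotation by a quarter turn, with kernel $H''$.

Given a representation $V$ with $V^{H}=0$, list its irreducible summands in order of decreasing kernel. The kernel $K$ of a summand acts trivially on all earlier ones, so adding that summand attaches one cell of type $H/K$ in each new dimension. This gives the usual cell structure on $S^{V}$, in which the partial sums are skeleta. If $|H|=2$, then $\bar\rho=\sigma$. Otherwise $\bar\rho=\sigma\oplus\lambda\oplus\cdots$, so $S^{\bar\rho}/S^{\sigma}$ consists of a bottom cell $H/H''_{+}\wedge S^{2}$ and cells of dimension at least $3$.

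\section{The Monomial Filtration of \texorpdfstring{$\Xi_{n}$}{Xin}}

The spectrum $\Xi$ is a connective commutative ring. Its underlying spectrum is a smash power of $MU$, so $\pi_{\ast}^{e}\Xi$ is concentrated in even degrees. Its geometric fixed points are
\begin{equation}\label{eq:Phi}
\Phi^{H}\Xi\simeq MO^{\wedge[G:H]}\qquad\text{for } H\neq e,
\end{equation}
since the restriction of $\Xi$ to $H$ is a smash power of $N_{C_{2}}^{H}\MUR$, whose geometric fixed points are $MO$ \cite[\S 5]{HHR}. These become contractible on inverting $2$. Hence $\Xi[\tfrac12]$ is a free $G$-spectrum, and each $\pi_{3}^{K}\Xi[\tfrac12]$ is a group of coinvariants of $\pi_{3}^{e}\Xi[\tfrac12]=0$. Thus $\mpi_{3}\Xi$ is unchanged by localization at $2$. From now on everything is localized at $2$, and $\Z$ means $\Z_{(2)}$.

Let $\gamma$ generate $G$. Consider monomials in variables $\gamma^{j}r_{i}$ of degree $2i$, where $i\geq 1$ and $j\in\Z/2^{n-1}$. The group $G$ permutes the monomials, and the stabilizer $H(p)$ of a monomial $p$ always contains $C_{2}$. For $d\geq 0$, set
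\[
W_{d}=\bigvee_{[p],\ |p|=2d}G_{+}\wedge_{H(p)}S^{m(p)\rho_{H(p)}},\qquad m(p)=\frac{|p|}{|H(p)|},
\]
with one summand for each orbit. Multiplication of monomials makes $A=\bigvee_{d}W_{d}$ an associative ring, the twisted monoid ring of \cite{HHR}. It has ideals $M_{d}=\bigvee_{i\geq d}W_{i}$, and $A/M_{1}=W_{0}=S^{0}$. We use the Slice Theorem in the form in which it is proved.

\begin{theorem}[{\cite[\S 6.1 and Theorem~6.5]{HHR}}]\label{thm:HHR}
There is a map of associative rings $A\to\Xi$ with $\Xi\wedge_{A}S^{0}\simeq\HZ$. The spectra $F_{d}=\Xi\wedge_{A}M_{d}$ satisfy $F_{0}=\Xi$ and sit in cofiber sequences
\[
F_{d+1}\longrightarrow F_{d}\longrightarrow(\Xi\wedge_{A}S^{0})\wedge W_{d}\simeq\HZ\wedge W_{d}.
\]
\end{theorem}

As an $H$-spectrum, $M_{d}$ is $\lceil 2d/|H|\rceil$-connective. So is $F_{d}$, by the bar construction, because $A$ and $\Xi$ are connective. In particular, the map
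\[
\tau\colon\Xi\to\HZ
\]
has $1$-connective fiber $F_{1}$. Therefore $\mpi_{0}\Xi=\mZ$, and \eqref{eq:Index} holds for all $\Xi$-modules. Finally, the inclusion $W_{d}\subset M_{d}$ induces a factorization of $\tau\wedge W_{d}$ as
\begin{equation}\label{eq:Iota}
\Xi\wedge W_{d}\xrightarrow{\ \iota\ }F_{d}\longrightarrow\HZ\wedge W_{d}.
\end{equation}

\section{Generators for \texorpdfstring{$\pi_{3}\XiO_{n}$}{pi3}}\label{sec:Proof}

\subsection{Two lemmas}
In both lemmas, $H$ is a non-trivial subgroup of $G$ and $m\geq 1$.

\begin{lemma}\label{lem:Exponent}
The group $\pi_{3}^{H}(\Xi\wedge S^{m\rho})$ is killed by $4$.
\end{lemma}
\begin{proof}
If $|H|\geq 4$, then $S^{m\rho}$ restricts on $H''$ to the $4$-connective sphere $S^{4m\rho_{H''}}$, so $\pi_{3}^{H''}(\Xi\wedge S^{m\rho})=0$. If $|H|=2$, then $\pi_{3}^{e}(\Xi\wedge S^{m\rho})=\pi_{3-2m}^{e}\Xi=0$. In either case, apply \eqref{eq:Index}.
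\end{proof}

\begin{lemma}\label{lem:Lift}
The map $\tau\colon\pi_{3}^{H}(\Xi\wedge S^{m\rho})\to\pi_{3}^{H}(\HZ\wedge S^{m\rho})$ is onto.
\end{lemma}
\begin{proof}
For $m\geq 2$, the fiber $F_{1}\wedge S^{m\rho}$ is $3$-connective, which suffices.

For $m=1$, desuspend once, put $C=S^{\bar\rho}/S^{\sigma}$, and consider the diagram
\[
\xymatrix{
\pi_{2}^{H}(\Xi\wedge S^{\bar\rho})\ar[r]\ar[d]_{\tau} & \pi_{2}^{H}(\Xi\wedge C)\ar[r]^-{\partial}\ar[d]^{\cong} & \pi_{1}^{H}(\Xi\wedge S^{\sigma})\\
\pi_{2}^{H}(\HZ\wedge S^{\bar\rho})\ar[r] & \pi_{2}^{H}(\HZ\wedge C). &
}
\]
The top row is exact. The bottom map is injective because $S^{\sigma}$ is $1$-dimensional, and the right vertical map is an isomorphism because $C$ is $2$-connective. It is therefore enough to show that $\partial=0$.

If $|H|=2$, then $C$ is a point. Otherwise the bottom cell of $C$ is $H/H''_{+}\wedge S^{2}$, so every element of $\pi_{2}^{H}(\Xi\wedge C)$ is a transfer from $H''$. As $\partial$ commutes with transfers, we need only check that the composite
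\[
\pi_{1}^{H''}(\Xi\wedge S^{\sigma})\xrightarrow{\ \tr\ }\pi_{1}^{H'}(\Xi\wedge S^{\sigma})\xrightarrow{\ \tr\ }\pi_{1}^{H}(\Xi\wedge S^{\sigma})
\]
is zero. Since $\sigma$ is trivial on $H'$, the first map is a transfer in $\mpi_{0}\Xi=\mZ$, namely $2\colon\Z\to\Z$. A generator of $H/H'$ reflects $S^{\sigma}$, so it acts on the middle group by $-1$. The second transfer is invariant under this action, and so it kills $2\Z$.
\end{proof}

\subsection{Proof of Main Theorem}
We show by downward induction on $d$ that the image of $\pi_{3}^{G}F_{d}$ in $\pi_{3}^{G}\Xi$ is killed by $4$. For large $d$, the group $\pi_{3}^{G}F_{d}$ is zero.

Let $d\geq 1$ and $x\in\pi_{3}^{G}F_{d}$. Apply the two lemmas to each summand of $W_{d}$. By Lemma~\ref{lem:Lift}, some $w\in\pi_{3}^{G}(\Xi\wedge W_{d})$ has the same image as $x$ in $\pi_{3}^{G}(\HZ\wedge W_{d})$. By \eqref{eq:Iota}, the difference $x-\iota(w)$ comes from $\pi_{3}^{G}F_{d+1}$, so its image in $\pi_{3}^{G}\Xi$ is killed by $4$. By Lemma~\ref{lem:Exponent}, also $4w=0$. This gives the claim for $d$.

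Finally, $\pi_{3}^{G}F_{1}\to\pi_{3}^{G}\Xi$ is onto, because $\pi_{3}^{G}\HZ=0$. \qed

\section{The Mackey Functor \texorpdfstring{$\mpi_{3}\Xi_{n}$}{pi3}}\label{sec:Mackey}

This section is not needed for the Main Theorem. We follow the notation of \cite{Hill}. Let $\Ind_{k}$ denote induction from $C_{2^{k}}$ to $G$. Let $\mB_{j,k-j}$ be the quotient of the $C_{2^{k}}$-Mackey functor $\mZ$ by the subfunctor generated by its value at $C_{2^{k-j}}$. Its non-zero values, from the top down, are $\Z/2^{j},\dots,\Z/2$. By \eqref{eq:Index}, a map $\Ind_{k}\mB_{j,k-j}\to\mpi_{3}\Xi$ is the same as an element of $\pi_{3}^{C_{2^{k}}}\Xi$ whose restriction to $C_{2^{k-j}}$ is zero.

\begin{theorem}\label{thm:Mackey}
Put $b_{k}=2^{n-k}+\lfloor 4^{n-k}/6\rfloor$. Then $\mpi_{3}\Xi_{n}$ is isomorphic to
\[
\mE=\bigoplus_{k=2}^{n}\Ind_{k}\mB_{2,k-2}\ \oplus\ \bigoplus_{k=1}^{n}\big(\Ind_{k}\mB_{1,k-1}\big)^{\oplus b_{k}}.
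\]
In particular, $\pi_{3}\XiO_{n}\cong(\Z/4)^{n-1}\oplus(\Z/2)^{b_{1}+\dots+b_{n}}$.
\end{theorem}

\begin{remark}
This is the decomposition of \cite[\S 6.2]{Hill}, with the ranges and multiplicities made explicit. For $k<n$, our $b_{k}$ is the orbit count defined in \cite[\S 5.3]{Hill}. That count subtracts $1$ for a monomial fixed by $C_{2^{k+1}}$. When $k=n$ there is no such monomial, and we find $b_{n}=1$.
\end{remark}

We construct a surjection $\mE\to\mpi_{3}\Xi$ and then compare orders.

\subsection{Homology of the spheres}
For the cell structures of \S\ref{sec:Cells}, the chain complexes computing $\pi_{\ast}^{H}(\HZ\wedge S^{m\bar\rho})$ begin
\[
\Z\xleftarrow{2}\Z\xleftarrow{0}\Z\xleftarrow{2}\Z\quad(m=1,\ |H|\geq 4),\qquad\quad
\Z\xleftarrow{2}\Z\xleftarrow{0}\Z\quad(m\geq 2).
\]
For $m=1$ and $|H|=2$, the whole complex is $\Z\xleftarrow{2}\Z$.

\begin{lemma}\label{lem:Homology}
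Let $H\neq e$ and $m\geq 1$.
\begin{enumerate}
\item The group $\pi_{3}^{H}(\HZ\wedge S^{m\rho})$ is $\Z/2$ if $m=3$, or if $m=1$ and $|H|\geq 4$. Otherwise it is zero.
\item The cokernel of $\tau\colon\pi_{4}^{H}(\Xi\wedge S^{m\rho})\to\pi_{4}^{H}(\HZ\wedge S^{m\rho})$ has order at most $2$ if $m=2$. Otherwise it is zero.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is read off from the complexes. In (2), the target is zero for $m=1$, and $\tau$ is onto for $m\geq 3$ by connectivity. For $m=2$, the target is generated by the orientation class $u$ of the $2$-skeleton $S^{2\sigma}\subset S^{2\bar\rho}$. The class $2u=\tr_{H'}^{H}\res_{H'}^{H}u$ lifts to $\Xi$, because $S^{2\sigma}$ restricts to $S^{2}$ on $H'$.
\end{proof}

\subsection{Fixed monomials}
Fix $1\leq k\leq n$, and put $K=C_{2^{k}}$, $N=2^{n-k}$ and $\Lambda=\F_{2}[G/K]$. Let $R=R^{(k)}$ be the $\F_{2}$-span of the $K$-fixed monomials, graded by the \emph{weight} $|p|/|K|$. It is a polynomial ring with $N$ generators in each positive weight, namely the products over the $K$-orbits of variables. Call the generators of weight one $y_{j}=\gamma^{j}y_{0}$, for $j\in\Z/N$. Then $R_{1}\cong\Lambda$, and its only non-zero invariant is $\theta=\sum_{j}y_{j}$.

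Let $c_{m}$ be the number of free $G/K$-orbits of monomials of weight $m$. If $k=n$, then $c_{2}=2$ and $c_{3}=3$, so $b_{n}=c_{3}-c_{2}$. If $k<n$, let $g=\gamma^{N/2}$ be the involution in $G/K$. A monomial fixed by $g$ has even weight, and in weight $2$ these monomials form the single orbit of $q=y_{0}y_{N/2}$. Thus $R_{3}$ is a free $\Lambda$-module, and $R_{2}=R_{2}^{\mathrm{free}}\oplus\Lambda q$, where the first summand is spanned by the free orbits. Counting monomials gives
\[
c_{2}=\tfrac{N}{2}+1,\qquad c_{3}=\tfrac{(N+1)(N+2)}{6}+N+1,\qquad b_{k}=c_{3}-c_{2}-1\qquad(k<n).
\]

A $K$-fixed monomial $p$ of weight $m\geq 1$ indexes a $K$-equivariant summand of $A$, and so gives a map $\bar p\colon S^{m\rho_{K}}\to\Xi$. Let $\phi(p)\in\pi_{m}^{K}\Xi$ be its restriction to the fixed sphere $S^{m}$. This class restricts to zero on $K'$, so it is killed by $2$. We obtain $\Lambda$-linear maps $\phi\colon R_{m}\to\pi_{m}^{K}\Xi$, and they are multiplicative because $A\to\Xi$ is a ring map.

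\subsection{One relation and one restriction}
Write $Z=S^{2\bar\rho_{K}}$. The next lemma replaces the first slice differential. The idea of reading this differential off from the geometric fixed points is that of \cite[Theorem~9.9]{HHR}.

\begin{lemma}\label{lem:Theta}
The map $\phi$ and the inclusion $S^{0}\to Z$ induce an isomorphism $R_{1}/\theta\cong\pi_{1}^{K}(\Xi\wedge Z)$. The map $\tau\colon\pi_{2}^{K}(\Xi\wedge Z)\to\pi_{2}^{K}(\HZ\wedge Z)$ is not onto.
\end{lemma}
\begin{proof}
Since $S^{\infty\bar\rho_{K}}/Z$ is $3$-connective, we have $\pi_{1}^{K}(X\wedge Z)=\pi_{1}\Phi^{K}X$ for connective $X$. Since also $\pi_{1}^{K}(\HZ\wedge Z)=0$, there is an exact sequence
\[
\pi_{2}^{K}(\Xi\wedge Z)\xrightarrow{\ \tau\ }\pi_{2}^{K}(\HZ\wedge Z)\to\pi_{1}\Phi^{K}F_{1}\to\pi_{1}\Phi^{K}\Xi\to 0.
\]
The spectrum $\Phi^{K}W_{d}$ is contractible for $0<2d<|K|$, and it is a wedge of circles indexed by the $y_{j}$ for $2d=|K|$. For $2d>|K|$, the spectrum $\Phi^{K}F_{d}$ is $2$-connective. As $\pi_{0}\Phi^{K}\HZ=\Z/2$, we get $\pi_{1}\Phi^{K}F_{1}=R_{1}$, and the last map in the sequence is induced by $\phi$.

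The map $MO\to H\F_{2}$ is an isomorphism on $\pi_{0}$ and $\pi_{1}$, so \eqref{eq:Phi} gives
\[
\pi_{1}\Phi^{K}\Xi\cong\pi_{1}\big(H\F_{2}^{\wedge N}\big)\cong\F_{2}^{N-1}.
\]
The kernel of $R_{1}\to\pi_{1}\Phi^{K}\Xi$ is therefore a submodule of order $2$, which must be $\{0,\theta\}$. Both claims follow.
\end{proof}

For a monomial $p$ of weight $2$, multiplication by $\bar p$ is a map
\[
R_{1}/\theta\cong\pi_{3}^{K}(\Xi\wedge S^{2\rho_{K}})\to\pi_{3}^{K}\Xi
\]
that sends the class of $f\in R_{1}$ to $\phi(fp)$. In particular,
\begin{equation}\label{eq:Relation}
\phi(\theta R_{2})=0.
\end{equation}

Now let $k<n$ and $H=C_{2^{k+1}}$, so that $H'=K$. By Lemma~\ref{lem:Lift}, we can choose a lift $v\in\pi_{2}^{H}(\Xi\wedge S^{\bar\rho})$ of the generator of $\pi_{2}^{H}(\HZ\wedge S^{\bar\rho})=\Z/2$. The monomial $q$ is fixed by $H$, and so gives an $H$-map $\bar q\colon S^{\rho}\to\Xi$. Define
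\[
x_{k+1}=\bar q\cdot\Sigma v\in\pi_{3}^{H}\Xi.
\]
This class restricts to zero on $H''$, as in Lemma~\ref{lem:Exponent}. Its restriction to $K$ is the exotic one of \cite[Corollary~5.4]{Hill}, and the argument below adapts the one given there.

\begin{lemma}\label{lem:Restriction}
We have $\res_{K}^{H}x_{k+1}=\phi(fq)$ for some $f\in R_{1}$ with $(1+g)f=\theta$.
\end{lemma}
\begin{proof}
Write $\bar\rho=\sigma\oplus U$. On $K$, the spheres $S^{U}$ and $S^{\bar\rho}$ restrict to $Z$ and $\Sigma Z$. So $\res v$ lies in $R_{1}/\theta$, and if $f$ represents it, then $\res x_{k+1}=\phi(fq)$. As $\res v$ is fixed by $g$, the element $(1+g)f$ is $0$ or $\theta$.

Suppose it is $0$. Since $R_{1}$ is free, $f=(1+g)f'$ for some $f'$. Subtracting $\tr_{K}^{H}f'$ from $v$, we may assume that $\res v=0$. This does not change $\tau v$, because $\pi_{1}^{K}(\HZ\wedge Z)=0$. The cofiber sequence $S^{0}\to S^{\sigma}\to\Sigma H/K_{+}$, whose second map induces restriction, now shows that $v$ comes from a class $u\in\pi_{2}^{H}(\Xi\wedge S^{U})$.

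The $2$-skeleton of $S^{U}$ is the orientable sphere $S^{\lambda}$, which restricts to the $2$-skeleton of $Z$. Hence $\pi_{2}^{H}(\HZ\wedge S^{U})$ is cyclic and restricts onto $\pi_{2}^{K}(\HZ\wedge Z)$. The class $\tau u$ is a generator, because it maps to $\tau v\neq 0$ in $\Z/2$. Then $\tau(\res u)$ generates $\pi_{2}^{K}(\HZ\wedge Z)$, contradicting Lemma~\ref{lem:Theta}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Mackey}}
We first split $R_{3}$. For $k<n$, consider the map
\[
R_{2}^{\mathrm{free}}\oplus\Lambda\to R_{3},\qquad(p,\alpha)\mapsto\theta p+\alpha\cdot(fq).
\]
An invariant element of the source has the form $(p,\epsilon\sum_{j<N}\gamma^{j})$ with $\epsilon\in\F_{2}$. By Lemma~\ref{lem:Restriction}, its image is $\theta\,(p+\epsilon\sum_{j<N/2}\gamma^{j}q)$, which vanishes only if $p=0$ and $\epsilon=0$. Every non-zero $\Lambda$-module has a non-zero invariant, so the map is injective. Free $\Lambda$-modules are injective and projective ones are free, so
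\[
R_{3}=\theta R_{2}^{\mathrm{free}}\oplus\Lambda\cdot(fq)\oplus Q_{k}\qquad\text{with } Q_{k}\cong\Lambda^{b_{k}}.
\]
For $k=n$, we simply have $R_{3}=\theta R_{2}\oplus Q_{n}$ with $Q_{n}\cong\F_{2}$.

The classes $x_{2},\dots,x_{n}$, together with the images under $\phi$ of bases of the $Q_{k}$, define a map $\mE\to\mpi_{3}\Xi$. By \eqref{eq:Relation} and Lemma~\ref{lem:Restriction}, its image contains $\phi(R_{3}^{(k)})$ for every $k$.

Both Mackey functors vanish at the trivial group, so fix $K=C_{2^{k}}$ with $k\geq 1$, and put $N=2^{n-k}$. As a $K$-spectrum, $W_{d}$ has one summand $K_{+}\wedge_{L}S^{m\rho_{L}}$ for each $K$-orbit of monomials of degree $2d$. Here $L=C_{2^{j}}$ is the stabilizer in $K$, and $m=2d/|L|$. By Lemma~\ref{lem:Homology}(1), such a summand contributes to $\pi_{3}^{K}(\HZ\wedge W_{d})$ only if $m=3$, or if $m=1$ and $j\geq 2$. The generator then lifts to a class in $\pi_{3}^{K}F_{d}$ whose image in $\pi_{3}^{K}\Xi$ is the transfer of an element of $\phi(R_{3}^{(j)})$, or of a conjugate of $x_{j}$, respectively. The downward induction of Section~\ref{sec:Proof} shows that these transfers generate $\pi_{3}^{K}\Xi$. Thus $\mE\to\mpi_{3}\Xi$ is onto.

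It remains to bound the order of $\pi_{3}^{K}\Xi$ from below. For each $d$, the sequence
\[
\pi_{4}^{K}(\HZ\wedge W_{d})\to\pi_{3}^{K}F_{d+1}\to\pi_{3}^{K}F_{d}\to\pi_{3}^{K}(\HZ\wedge W_{d})\to 0
\]
is exact, and by \eqref{eq:Iota} its first map vanishes on the image of $\tau$. So Lemma~\ref{lem:Homology} gives
\[
\log_{2}|\pi_{3}^{K}\Xi|\ \geq\ \#\{m=1,\ j\geq 2\}+\#\{m=3\}-\#\{m=2\},
\]
where we count $K$-orbits of monomials. The first term is $N(k-1)$. To the difference of the other two, each $j$ with $1\leq j<k$ contributes $N(b_{j}+1)$, since every $G$-orbit with stabilizer $C_{2^{j}}$ splits into $N$ orbits under $K$. The value $j=k$ contributes
\[
\dim R_{3}^{(k)}-\dim R_{2}^{(k)}=Nb_{k}+\delta,
\]
where $\delta=N/2$ if $k<n$ and $\delta=0$ if $k=n$. The total is
\[
2N(k-1)+N(b_{1}+\dots+b_{k})+\delta.
\]
This is exactly $\log_{2}|\mE(G/K)|$, with $\delta$ coming from $\Ind_{k+1}\mB_{2,k-1}$. The surjection is therefore an isomorphism. \qed

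\end{document}
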